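\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[margin=0.8in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\SS}{\mathcal{S}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Classification of nonlocal minimizers in periodic media]{Classification of the minimizers of nonlocal Ginzburg-Landau energies and fractional perimeters in periodic media}
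\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary class~A minimizers of nonlocal phase transition energies and of fractional perimeters in a periodic medium, for $s<1/2$ and merely measurable kernels.

In the plane, every nonconstant minimizer is planelike and crosses none of its integer translates. In any dimension, a minimizer is planelike as soon as one of its blow-downs is flat, or its interface lies in a half-space. If the kernel averages to that of the fractional Laplacian, all nonconstant minimizers are therefore planelike whenever the fractional perimeter has no singular minimizing cones. For $s$ close to $1/2$ this gives the optimal range $n\le 7$.

We also determine all ground states of the planar long-range Ising model with decay exponent in $(2,3)$, and we prove the sharp bound $CR^{n-1}$ for the size of the interface in a ball of radius $R$, for every $s\le 1/2$.
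\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two phases that coexist in a periodic medium are separated by an interface, which bends to take advantage of the heterogeneities. Nevertheless, for every direction there is a minimizing interface that stays at bounded distance from a hyperplane orthogonal to it. Such \emph{planelike} minimizers were constructed by Caffarelli and de la Llave~\cite{CdlL01} for periodic perimeters. Cozzi and Valdinoci~\cite{CV17,CV18} constructed them for nonlocal Ginzburg-Landau energies and fractional perimeters. See also~\cite{CDV17,DNVV26}.

This paper is about the converse question: \emph{is every minimizer planelike?} This is the form that the problems of Bernstein and De Giorgi take in a periodic medium.

For minimal geodesics on a two-dimensional torus, the positive answer goes back to Morse and Hedlund~\cite{M24,H32}, see~\cite{B88}. In higher dimension, the theories of Moser~\cite{M86} and Bangert~\cite{B89} describe the minimizers that are \emph{assumed} not to cross their integer translates. Moser and Struwe~\cite{MS92} asked whether a growth condition can replace this assumption; see~\cite{AF25} for a discussion. One obstacle is that the homogenized surface tension of a local problem need not be differentiable.

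We answer the question in the strongly nonlocal regime. It turns out that the long-range interactions themselves force a minimizer to be ordered with its translates.

\medskip

We now describe the setting. Let $n\ge2$ and $s\in(0,1/2]$. The value $s=1/2$ is needed only for Theorem~\ref{intthm}. For $u:\R^n\to[-1,1]$ we consider
$$
\E(u;\Omega):=\frac12\iint_{\C_\Omega}|u(x)-u(y)|^2K(x,y)\,dx\,dy+\int_\Omega W(x,u(x))\,dx,
$$
where $\C_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$. The kernel is measurable and satisfies, for some $\Lambda\ge\lambda>0$,
\begin{gather}
K(x,y)=\frac{a(x,y)}{|x-y|^{n+2s}},\qquad \lambda\le a(x,y)=a(y,x)\le\Lambda, \tag{K1}\label{K1}\\
K(x+k,y+k)=K(x,y)\quad\mbox{for every }k\in\Z^n. \tag{K2}\label{K2}
\end{gather}
Only when $s=1/2$, we also require, as in~\cite{CV18}, that for some $\nu\in(0,1)$
\begin{equation}
|K(x,x+z)-K(x,x-z)|\le\Lambda|z|^{-n-1+\nu}. \tag{K3}\label{K3}
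\end{equation}

The potential $W:\R^n\times[-1,1]\to[0,\infty)$ is measurable, $\Z^n$-periodic in $x$ and $C^1$ in the second variable. For some $\kappa\in(0,1/2)$ we assume
\begin{equation}
W(x,\pm1)=W_r(x,\pm1)=0,\quad W,|W_r|\le\kappa^{-1},\quad \inf_{x\in\R^n,\,|r|\le t}W(x,r)>0\ \mbox{ for } t<1, \tag{W1}\label{W1}
\end{equation}
and, for $r<t$,
\begin{equation}
\frac{W_r(x,t)-W_r(x,r)}{t-r}\ge
\begin{cases}
\kappa&\mbox{if } r,t\in[-1,-1+\kappa]\mbox{ or } r,t\in[1-\kappa,1],\\
-\kappa^{-1}&\mbox{in any case.}
\end{cases} \tag{W2}\label{W2}
\end{equation}
Examples are $Q(x)(1-r^2)^d$ with $d\in(1,2]$, and $Q(x)(1+\cos\pi r)$, where $Q$ is periodic with values in $[1,2]$. These hypotheses are stronger than those of~\cite{CV18} in two respects: the lower bound on $K$ holds at all distances, and we impose the convexity conditions~\eqref{W2}.

When $s<1/2$ we consider a second model, in which only functions $u=\chi_E-\chi_{\R^n\setminus E}$ are admissible. Then $\E(u;\Omega)=4\Per_K(E;\Omega)$, where $\Per_K$ is the heterogeneous version of the fractional perimeter of~\cite{CRS10}. We speak of the \emph{diffuse} and the \emph{sharp} model. The theorems below hold for both.

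\begin{definition}
An admissible function $u$ is a \emph{minimizer} in $\Omega$ if $\E(u;\Omega)$ is finite and does not exceed the energy of any admissible function equal to $u$ outside $\Omega$. It is a \emph{class~A minimizer} if it is a minimizer in every ball.
\end{definition}

Fix $\theta\in[1-\kappa,1)$. The \emph{phases} and the \emph{interface} of a minimizer are
$$
P^+:=\{u>\theta\},\qquad P^-:=\{u<-\theta\},\qquad \Gamma:=\{|u|\le\theta\}.
$$
In the diffuse model we use the continuous representative of $u$. In the sharp model we set $u:=\pm1$ at the points near which $u=\pm1$ a.e., and $u:=0$ on the remaining set $\Gamma=\partial E$. A constant is \emph{universal} if it depends only on $n$, $s$, $\theta$ and the bounds in the hypotheses above. We write $u_k:=u(\cdot+k)$.

\begin{definition}
We say that $u$ is \emph{planelike}, with direction $\omega\in S^{n-1}$ and width $M$, if for some $b\in\R$
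$$
\{\omega\cdot x<b\}\subset P^-\qquad\mbox{and}\qquad\{\omega\cdot x>b+M\}\subset P^+.
$$
We say that $u$ has \emph{no self-intersections} if, for each $k\in\Z^n$, either $u_k\ge u$ or $u_k\le u$ in $\R^n$.
\end{definition}

Our first result is the nonlocal counterpart of the Morse-Hedlund classification. It makes no assumption on the behavior of $u$ at infinity.

\begin{theorem}\label{planethm}
Let $n=2$ and $s\in(0,1/2)$. Every nonconstant class~A minimizer is planelike, with universal width, and has no self-intersections.
\end{theorem}

In higher dimension some hypothesis is necessary, since singular minimizing cones exist even in a homogeneous medium. Very weak ones are enough.

\begin{theorem}\label{flatthm}
Let $n\ge2$ and $s\in(0,1/2)$. For a nonconstant class~A minimizer $u$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item The interface $\Gamma$ is contained in a half-space.
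\item There are $\omega\in S^{n-1}$ and $R_j\to\infty$ such that $u(R_jx)\to\sgn(\omega\cdot x)$ in $L^1_{\rm loc}(\R^n)$.
\item There is $\omega\in S^{n-1}$ such that $u_k\ge u$ for all $k\in\Z^n$ with $\omega\cdot k>0$.
\item $u$ is planelike, with a universal width $M_0$.
\end{enumerate}
The direction is the same in $(ii)$, $(iii)$ and $(iv)$.
\end{theorem}

In particular, if the components of $\omega$ are rationally independent, then $u$ has no self-intersections. The proof also gives a local statement: flat interfaces are Lipschitz down to the scale of the period (Proposition~\ref{lipprop}).

Next, we call $K$ \emph{averaging} if $a(Rx,Ry)$ converges to a constant, weakly-$*$ in $L^\infty(\R^{2n})$, as $R\to\infty$. This holds for any measurable $a$ that is $\Z^n$-periodic in $x$ and $y$ separately, and so for the model kernels of~\cite{CV18}. For such kernels, the medium does not lower the critical dimension.

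\begin{theorem}\label{bernthm}
Let $s\in(0,1/2)$ and let $K$ be averaging. Suppose that the only nontrivial minimizing cones in $\R^n$ for the perimeter with kernel $|x-y|^{-n-2s}$ are half-spaces. Then every nonconstant class~A minimizer satisfies $(i)$--$(iv)$.

In particular, this holds if $n\le7$ and $s$ is close to $1/2$, and if $n=3$ and $s$ is close to $0$.
\end{theorem}

The flatness of cones in these two cases is due to Caffarelli and Valdinoci~\cite{CV13} and to Tsiamis~\cite{T26}, respectively. The hypothesis on cones cannot be removed, because for $a\equiv1$ a singular minimizing cone is itself a counterexample. By~\cite{dPW26}, such cones exist for $n\ge8$ and every $s$.

\medskip

In a homogeneous medium, the closest earlier results are the following. Asymptotically flat minimizers are one-dimensional by~\cite{CRS10} for the fractional perimeter and by Dipierro, Serra and Valdinoci~\cite{DSV20} for nonlocal phase transitions; the local prototype is Savin's theorem~\cite{S09}. The planar classification for nonlocal perimeters is in~\cite{SV13,CSV19}, and half-space theorems are in~\cite{DSV20,CFL21}. These works use invariance under all translations and some regularity of the kernel. Neither is available here. In periodic media, Feldman~\cite{F22} proved a large-scale ``flat implies Lipschitz'' theorem for the local one-phase problem, by quantitative homogenization.

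\medskip

Since our kernels are only measurable, the results apply to spin systems. Let $J:\Z^2\setminus\{0\}\to(0,\infty)$ be even. A configuration $\sigma:\Z^2\to\{-1,1\}$ is a \emph{ground state} if no change of finitely many spins lowers the formal Hamiltonian $\sum_{i\ne j}J(i-j)(1-\sigma_i\sigma_j)$. Planelike ground states were constructed in~\cite{CDV17}, and ground states with prescribed exterior data are studied in~\cite{DSaV26}. We obtain the complete list.

\begin{corollary}\label{isingcor}
Let $\lambda|i|^{-\alpha}\le J(i)\le\Lambda|i|^{-\alpha}$, with $\alpha\in(2,3)$. A nonconstant configuration $\sigma$ is a ground state if and only if there are $\omega\in S^1$ and $b\in\R$ such that $\sigma_i=\sgn(\omega\cdot i-b)$ whenever $\omega\cdot i\neq b$, and $\sigma$ is monotone along the line $\{\omega\cdot i=b\}$.
\end{corollary}

For nearest-neighbor interactions, by contrast, every monotone staircase bounds a ground state.

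\medskip

One ingredient of Theorem~\ref{planethm} is of independent interest. In~\cite[footnote~1]{CV18} it is asked whether, for $s\le1/2$, the interface of a minimizer has measure at most $CR^{n-1}$ in $B_R$. The energy estimate gives only $CR^{n-2s}$, or $CR^{n-1}\log R$ when $s=1/2$.

\begin{theorem}\label{intthm}
Let $n\ge2$, $s\in(0,1/2]$ and $R\ge1$. If $u$ is a minimizer in $B_{2R}$, then $\Gamma\cap B_R$ is covered by $CR^{n-1}$ unit cubes, with $C$ universal. In particular, $|\{|u|\le\theta\}\cap B_R|\le CR^{n-1}$.
\end{theorem}

This matches the lower bound of~\cite[Proposition~3.2]{CV18}. It answers the question in periodic media with a fixed period, and in particular in all homogeneous ones. For the fractional Laplacian with $s<1/2$, the bound is due to Wang, Wei and Wu~\cite{WWW25}, for all solutions with controlled energy; see also~\cite{MSW19,CCS21}. For $s=1/2$ we know of no earlier proof, even for the half-Laplacian.

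We leave two questions untouched: the classification for $s\ge1/2$ and, when $n\ge3$, the comparison with the translates orthogonal to $\omega$.

\medskip

Let us comment on the proofs. If two minimizers cross, replacing them by their maximum and minimum strictly lowers the interaction energy. Savin and Valdinoci~\cite{SV13} and Cinti, Serra and Valdinoci~\cite{CSV19} exploited this for a minimizer and a small translate of it, localized by a smooth deformation of space. Such a deformation would destroy the periodic structure. We instead cut and paste $u$ and an \emph{integer} translate $u_k$.

Both the gain and the cost of this operation are proportional to $(u-u_k)_+$. The gain per unit mass is the potential generated by $(u_k-u)_+$, whereas the cost per unit mass of a cut at scale $\rho$ is of order $\rho^{-2s}$ when $s<1/2$. Thus a lower bound on that potential along the interface forces $(u-u_k)_+$ to vanish. All our results come from a weighted form of this observation, Proposition~\ref{keyprop}.

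\medskip

The paper is organized as follows. Section~\ref{auxsec} collects preliminary facts, and Section~\ref{compsec} contains the comparison principle. Theorems~\ref{flatthm}, \ref{intthm} and~\ref{planethm} are proved in Sections~\ref{flatsec}, \ref{intsec} and~\ref{planesec}. Section~\ref{lastsec} deals with Theorem~\ref{bernthm} and Corollary~\ref{isingcor}.

\section{Some auxiliary results}\label{auxsec}

The letters $c$ and $C$ denote positive universal constants. We set
$$
\B(f,g):=\frac12\iint\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)K(x,y)\,dx\,dy,\qquad \K f(x):=\int f(y)K(x,y)\,dy,
$$
the latter for $f\ge0$ only. If $u$ has finite energy in $\Omega$, and $\phi$ is supported in $\Omega$ with $\B(\phi,\phi)<\infty$ and $u+\phi$ admissible, then
\begin{equation}\label{expand}
\E(u+\phi;\Omega)-\E(u;\Omega)=2\B(u,\phi)+\B(\phi,\phi)+\int\big[W(x,u+\phi)-W(x,u)\big].
\end{equation}
Moreover,
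\begin{equation}\label{disjoint}
\B(f,g)=-\int f\,\K g\qquad\mbox{if } f,g\ge0\mbox{ and } fg=0.
\end{equation}

Minimizers of the diffuse model are continuous, see~\cite[Section~2]{CV17}. Hence, in both models, $P^+$ and $P^-$ are open inside the ball where $u$ is a minimizer. A segment in that ball that avoids $\Gamma$ therefore lies in a single phase.

We shall use the energy estimate and the clean ball condition in the following form.

\begin{lemma}\label{cleanlem}
There are universal $r_0\ge3$ and $c_0\in(0,1)$ such that, if $u$ is a minimizer in $B_{2r}(x)$ and $r\ge r_0$, then:
\begin{enumerate}[$(a)$]
\item $\E(u;B_r(x))\le Cr^{n-2s}$ if $s<1/2$, and $\E(u;B_r(x))\le Cr^{n-1}\log r$ if $s=1/2$;
\item if $x\notin P^\mp$, then $P^\pm\cap B_r(x)$ contains a ball of radius $c_0r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin P^\mp$, then either $B_{r/2}(x)\subset P^\pm$ or $B_{r/2}(x)$ meets $\Gamma$. So it suffices to prove $(b)$ for $x\in\Gamma$.

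For the diffuse model, $(a)$ and $(b)$ are~\cite[Propositions~1.11 and~4.6]{CV18}. They apply after extending $W$ by zero for $|r|>1$, since truncation does not increase the energy and~\eqref{W1}--\eqref{W2} imply the hypotheses made there.

For the sharp model, $(a)$ follows by comparison with $E\cup B_r(x)$. Put $\LL_K(A,A'):=\iint_{A\times A'}K$. For a ball $B$, comparison with $E\setminus B$ gives
$$
\LL_K(E\cap B,\R^n\setminus E)\le\LL_K(E\cap B,E\setminus B).
$$
By~\eqref{K1}, the same holds for the standard kernel up to the factor $\Lambda/\lambda$. The proof of the density estimate in~\cite[Theorem~4.1]{CRS10} uses only this inequality, with any fixed constant. Hence $E$ and its complement each occupy a universal fraction of every ball centered on $\Gamma$ in which $E$ is minimal. In particular, $\Gamma$ is negligible.

Now cover $B_{r/2}(x)$ by grid cubes of side $\delta r$. At least $c\delta^{-n}$ of them meet $P^+$. Near each cube meeting $\Gamma$, the density estimate gives an interaction of at least $c(\delta r)^{n-2s}$. By $(a)$, there are at most $C\delta^{2s-n}$ such cubes. For $\delta$ small, some cube is thus contained in $P^+$. The same holds for $P^-$.
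\end{proof}

The next lemma adapts the $\Gamma$-convergence argument of~\cite{SV12,CV18} to oscillating kernels.

\begin{lemma}\label{blowlem}
Let $s<1/2$, let $u$ be a class~A minimizer with $\Gamma\neq\varnothing$, and let $R_j\to\infty$. Along a subsequence,
$$
a(R_jx,R_jy)\overset{*}{\rightharpoonup}\bar a(x-y)\ \mbox{ in } L^\infty(\R^{2n}),\qquad u(R_j\,\cdot)\to\bar u=\chi_E-\chi_{\R^n\setminus E}\ \mbox{ in } L^1_{\rm loc}(\R^n).
$$
The set $E$ is a class~A minimizer of $\Per_{\bar K}$, where $\bar K(x,y):=\bar a(x-y)|x-y|^{-n-2s}$, and
\begin{equation}\label{denslim}
\min\{|E\cap B_r|,|B_r\setminus E|\}\ge cr^n\qquad\mbox{for all } r>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $a^j:=a(R_j\cdot,R_j\cdot)$ is invariant under diagonal translations in $R_j^{-1}\Z^n$. Its weak-$*$ limits thus depend on $x-y$ only.

The function $u^j:=u(R_j\cdot)$ minimizes the energy $\E_j$ with coefficient $a^j$ and potential $R_j^{2s}W(R_jx,\cdot)$. By Lemma~\ref{cleanlem}$(a)$, $\E_j(u^j;B_r)$ is bounded for each $r$. So a subsequence converges in $L^1_{\rm loc}$ and a.e., and the limit takes the values $\pm1$ by~\eqref{W1}. Lemma~\ref{cleanlem}$(b)$, applied at a fixed point of $\Gamma$, gives~\eqref{denslim}.

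On $\C_{B_r}\cap\{|x-y|>\varepsilon\}$, the functions $|u^j(x)-u^j(y)|^2|x-y|^{-n-2s}$ converge strongly in $L^1$. Pairing them with $a^j$ and then letting $\varepsilon\to0$, we get
$$
4\Per_{\bar K}(E;B_r)\le\liminf_j\E_j(u^j;B_r).
$$
Let $F$ agree with $E$ outside $B_r$ and have finite perimeter in $B_r$. Define $f^j:=\chi_F-\chi_{\R^n\setminus F}$ in $B_r$ and $f^j:=u^j$ outside. Since $s<1/2$, the function $|x-y|^{-n-2s}$ is integrable on $B_r\times(\R^n\setminus B_r)$. Therefore $|f^j(x)-f^j(y)|^2|x-y|^{-n-2s}$ converges strongly in $L^1(\C_{B_r})$, and $\E_j(f^j;B_r)\to4\Per_{\bar K}(F;B_r)$. The minimality of $E$ follows from that of $u^j$.
\end{proof}

We also recall that half-spaces are class~A minimizers of $\Per_{\bar K}$, by the calibration argument of~\cite{C20,P20}. Indeed, let $f:=\sgn(\omega\cdot x-b)$ and let $f+\phi$ be a competitor with finite energy. Then
\begin{equation}\label{calib}
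|(f+\phi)(x)-(f+\phi)(y)|-|f(x)-f(y)|\ge\sgn\big(\omega\cdot(x-y)\big)\big(\phi(x)-\phi(y)\big).
\end{equation}
The right-hand side integrates to zero against $\bar K$, as one sees by integrating first with $x-y$ fixed.

\section{A weighted comparison principle}\label{compsec}

Given two minimizers $u$ and $u'$, we write
$$
v:=(u-u')_+,\qquad v':=(u'-u)_+,\qquad G:=\R^n\setminus\big(\{u,u'>\theta\}\cup\{u,u'<-\theta\}\big).
$$
Thus $G$ is the set where $u$ and $u'$ are not in the same phase. If $u'=u_k$, the segment $[x,x+k]$ meets $\Gamma$ whenever $x\in G$ and $u$ is a minimizer in a ball containing the segment.

We begin by exchanging $u$ and $u'$ on a part of $\{u>u'\}$.

\begin{lemma}\label{swaplem}
Let $u,u'$ be minimizers in a ball $\Omega$. Let $\vartheta$ have compact support in $\Omega$, and be either Lipschitz (in the diffuse model) or $\pi/2$ times the characteristic function of a ball (in either model, with $s<1/2$). Set $\psi:=\sin^2\vartheta$. Then
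$$
2\int\psi\,v\,\K v'\le\iint v(x)v(y)\sin^2\big(\vartheta(x)-\vartheta(y)\big)K(x,y)\,dx\,dy+\frac1\kappa\int\psi(1-\psi)v^2.
$$
\end{lemma}

\begin{proof}
Use the competitors $u-\psi v$ and $u'+\psi v$, and add the two inequalities given by~\eqref{expand}. Since $W+r^2/(2\kappa)$ is convex in $r$, the potential terms contribute at most $\kappa^{-1}\int\psi(1-\psi)v^2$. By~\eqref{disjoint}, the interaction terms equal
$$
-2\B(v-v',\psi v)+2\B(\psi v,\psi v)=-2\int\psi\,v\,\K v'-2\B\big(\psi v,(1-\psi)v\big).
$$
It remains to use the identity, for real $A,A',\alpha,\beta$,
\begin{multline*}
(A\sin^2\alpha-A'\sin^2\beta)(A\cos^2\alpha-A'\cos^2\beta)\\
=(A\sin\alpha\cos\alpha-A'\sin\beta\cos\beta)^2-AA'\sin^2(\alpha-\beta).\qedhere
\end{multline*}
\end{proof}

Let $s<1/2$, and let $u,u'$ be minimizers in $B_{r+h}$. Taking $\psi=\chi_{B_t}$ and averaging over $t\in(r,r+h)$, we obtain
\begin{equation}\label{cut}
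\int_{B_r}v\,\K v'\le\int_{B_{r+h}}v(x)\int_{\R^n}\min\Big\{1,\frac{|x-y|}h\Big\}\,v(y)K(x,y)\,dy\,dx.
\end{equation}

To treat all $s\le1/2$ together, we set
$$
p:=1,\ \ \mu(\rho):=\rho^{-2s}\ \ \mbox{ if } s<\tfrac12,\qquad\quad p:=2,\ \ \mu(\rho):=\frac{\log\rho}\rho\ \ \mbox{ if } s=\tfrac12.
$$
We use the weights
$$
\eta_z(x):=\big(1+|x-z|/\rho\big)^{-n-2s},
$$
whose dependence on $\rho$ is left implicit.

\begin{lemma}\label{loclem}
If $\rho\ge2$ and $u,u'$ are minimizers in $B_{4\rho}(z)$, then
\begin{align}
\int_{B_\rho(z)}v\,\K v'&\le C\mu(\rho)\int\eta_z\,v^p,\label{loc1}\\
\int_{B_\rho(z)}v^p&\le C\int_{G\cap B_{2\rho}(z)}v+C\rho^{-2s}\int\eta_z\,v^p.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Take $z=0$. Suppose that $\Theta(x,y)$ is symmetric, vanishes unless $x$ or $y$ lies in $B_{3\rho}$, and satisfies $0\le\Theta(x,y)\le\Theta_0(|x-y|)\le C$. Estimating $\int\Theta K\,dy$ separately for $|x|\le6\rho$ and $|x|>6\rho$, we find
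\begin{equation}\label{Theta}
\iint\big(v(x)^p+v(y)^p\big)\Theta K\le C\Big(\rho^{-2s}+\int_0^\infty\frac{\Theta_0(t)}{t^{1+2s}}\,dt\Big)\int\eta_0\,v^p.
\end{equation}
Note also that $v(x)v(y)\le v(x)^p+v(y)^p$, because $0\le v\le2$.

If $s<1/2$, then~\eqref{loc1} follows from~\eqref{cut} with $r=h=\rho$, and from~\eqref{Theta} with $\Theta_0(t)=\min\{1,t/\rho\}$.

If $s=1/2$, apply Lemma~\ref{swaplem} with $\vartheta_r(x):=\frac\pi2\min\{1,(r+1-|x|)_+\}$ and average over $r\in(\rho,2\rho)$. The average of $\psi(1-\psi)$ is at most $\rho^{-1}\chi_{B_{3\rho}}$. We have $\vartheta_r(x)\ne\vartheta_r(y)$ only for $r$ in an interval of length at most $1+|x-y|$. So we may use~\eqref{Theta} with
$$
\Theta_0(t)=C\min\{1,t^2\}\min\{1,(1+t)/\rho\},
$$
and~\eqref{loc1} follows again.

In the sharp model $v=0$ outside $G$, and~\eqref{loc2} is trivial. In the diffuse model, let $\phi$ have finite energy and support in $\overline{B}_{2\rho}$, with $0\le\phi\le Av$ for some $A>0$. We use the competitors $u-t\phi$ and $u'+t\phi$ and let $t\to0^+$. By~\eqref{expand}, \eqref{disjoint} and~\eqref{W2},
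\begin{equation}\label{EL}
\kappa\int v\phi-C\int_Gv\phi\le\int\big(W_r(x,u)-W_r(x,u')\big)\phi\le-2\B(v-v',\phi)\le-2\B(v,\phi).
\end{equation}
Let $\zeta$ be a $\rho^{-1}$-Lipschitz function with $\chi_{B_\rho}\le\zeta\le\chi_{B_{2\rho}}$.

For $s<1/2$, choose $\phi:=\zeta\min\{v/\varepsilon,1\}$. Since $t\mapsto\min\{t/\varepsilon,1\}$ is nondecreasing,
$$
\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)\ge-\big(v(x)+v(y)\big)|\zeta(x)-\zeta(y)|.
$$
For $s=1/2$, choose $\phi:=\zeta^2v$. Then the same product is at least $-v(x)v(y)|\zeta(x)-\zeta(y)|^2$. In both cases~\eqref{Theta} gives $-2\B(v,\phi)\le C\rho^{-2s}\int\eta_0v^p$. We insert this in~\eqref{EL}, and let $\varepsilon\to0$ in the first case, to get~\eqref{loc2}.
\end{proof}

Superposing these estimates, we obtain the main tool of the paper.

\begin{proposition}\label{keyprop}
There are universal $\rho_0$ and $C_0$ with the following property. Let $\rho\ge\rho_0$ and $D\in[4\rho,\infty]$. Let $u,u'$ be minimizers in $B_{2D}(x_0)$, or class~A minimizers if $D=\infty$. Then, with $\eta:=\eta_{x_0}$,
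\begin{equation}\label{key}
\int\eta\,v^p+\frac1{\mu(\rho)}\int_{B_D(x_0)}\eta\,v\,\K v'\le C_0\int_{G\cap B_D(x_0)}\eta\,v+C_0\,\rho^n\Big(\frac\rho D\Big)^{2s}.
\end{equation}
In particular,
\begin{equation}\label{key2}
\mbox{if }\ \K v'\ge C_0\mu(\rho)\ \mbox{ on } G\cap B_D(x_0),\quad\mbox{then}\quad\int\eta\,v^p\le C_0\,\rho^n\Big(\frac\rho D\Big)^{2s}.
\end{equation}
\end{proposition}

\begin{proof}
Take $x_0=0$ and put $T:=\rho^n(\rho/D)^{2s}$, so that $\int_{\R^n\setminus B_D}\eta\le CT$. We use three elementary facts:
\begin{itemize}
\item $\eta(x)$ and $\eta(z)$ are comparable when $|x-z|\le2\rho$;
\item $|B_\rho(x)\cap B_D|\ge c\rho^n$ for $x\in B_D$;
\item $\int\eta(z)\eta_z(x)\,dz\le C\rho^n\eta(x)$, since either $|z|$ or $|x-z|$ is at least $|x|/2$.
\end{itemize}
Multiply~\eqref{loc1} and~\eqref{loc2} by $\rho^{-n}\eta(z)$ and integrate over $z\in B_D$. We get
$$
\int_{B_D}\eta\,v\,\K v'\le C\mu(\rho)\int\eta\,v^p,\qquad \int\eta\,v^p\le C\int_{G\cap B_D}\eta\,v+C\rho^{-2s}\int\eta\,v^p+CT.
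$$
For $\rho_0$ large, the term with $\rho^{-2s}$ is absorbed, which proves~\eqref{key}. Under the hypothesis of~\eqref{key2}, the second term on the left of~\eqref{key} dominates the first term on the right.
\end{proof}

As a first consequence, \emph{a nonconstant class~A minimizer has $\Gamma\ne\varnothing$}. Indeed, if $u>\theta$ everywhere, then~\eqref{key} for the pair $(1,u)$, with $D=\infty$ and $G=\varnothing$, gives $u\equiv1$. The case $u<-\theta$ is symmetric.

\section{Flat interfaces. Proof of Theorem~\ref{flatthm}}\label{flatsec}

In this section $s<1/2$. Fix $\omega\in S^{n-1}$ and consider the cones $\SS_\delta:=\{z:\omega\cdot z\ge\delta|z|\}$. The following notion is modeled on Caffarelli's $\varepsilon$-monotonicity~\cite{C89}. As in that work, we reduce the scale of monotonicity at the price of a slightly narrower cone.

\begin{definition}
We say that $u$ is $(\delta,\ell)$-\emph{monotone} in $B_r$ if, for all $x,y\in B_r$ with $y-x\in\SS_\delta$ and $|y-x|\ge\ell$, we have $x\in P^-$ or $y\in P^+$.
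\end{definition}

The property becomes weaker as $\delta$ or $\ell$ increases. It implies that $|\omega\cdot(y-x)|<\delta|y-x|$ for points of $\Gamma\cap B_r$ at distance at least $\ell$, which is a large-scale Lipschitz condition.

We first show that monotonicity gives the lower bound needed in~\eqref{key2}.

\begin{lemma}\label{gainlem}
Let $\delta,\sigma\in(0,1)$. Let $u$ be a minimizer in $B_r$ that is $(\delta,\ell)$-monotone there. Let $u':=u_k$, where $k\in\Z^n\cap\SS_{\delta+\sigma}$ and $0<|k|\le2\ell$. Then
$$
\K v'\ge c\,\sigma^n|k|\,\ell^{-1-2s}\qquad\mbox{on } G\cap B_{r-7\ell}.
$$
\end{lemma}

\begin{proof}
Let $x\in G\cap B_{r-7\ell}$ and pick $x_1\in\Gamma\cap[x,x+k]$. Choose an integer $m$ with $2\ell\le m|k|\le4\ell$. For $z\in B_{\sigma\ell}$ we have $|mk\pm z|\ge\ell$ and
$$
\omega\cdot(mk\pm z)\ge(\delta+\sigma)m|k|-|z|\ge\delta(m|k|+|z|).
$$
Hence $mk\pm z\in\SS_\delta$. Since $x_1$ belongs to neither phase, monotonicity gives $x_1+z\pm mk\in P^\pm$. Consequently,
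$$
2\theta\le u(x_1+z+mk)-u(x_1+z-mk)\le\sum_{j=-m}^{m-1}v'(x_1+z+jk).
$$
All these points lie in $B_{7\ell}(x)$. Integrating in $z$ we get $\int_{B_{7\ell}(x)}v'\ge c(\sigma\ell)^n/m$, and the claim follows from~\eqref{K1}.
\end{proof}

\begin{lemma}\label{steplem}
There are universal $C_1,q\ge1$ with the following property. Let $\delta,\sigma>0$ satisfy $\delta+25\sigma<1$ and $\sigma\ell\ge C_1$. If $u$ is a minimizer in $B_r$ and is $(\delta,\ell)$-monotone there, then $u$ is $(\delta+25\sigma,\ell/2)$-monotone in $B_{r-C_1\sigma^{-q}\ell}$.
\end{lemma}

\begin{proof}
Otherwise, the smaller ball contains points $x\notin P^-$ and $y\notin P^+$ with $y-x\in\SS_{\delta+25\sigma}$ and $\ell/2\le|y-x|<\ell$. Put $t:=\sigma\ell$. If $C_1$ is large, then $c_0t\ge2\sqrt n$ and Lemma~\ref{cleanlem} gives balls
$$
B_{c_0t}(x')\subset P^+\cap B_t(x),\qquad B_{c_0t}(y')\subset P^-\cap B_t(y).
$$
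Choose $k\in\Z^n$ with $|k-(y'-x')|\le\sqrt n$, and let $u':=u_k$. Then
\begin{equation}\label{vlarge}
v\ge2\theta\qquad\mbox{in } B_{c_0t/2}(x').
\end{equation}
Since $|k-(y-x)|\le3t\le\ell/4$, we have $\ell/4\le|k|\le2\ell$ and
$$
\omega\cdot k\ge(\delta+25\sigma)|k|-6t\ge(\delta+\sigma)|k|.
$$
By Lemma~\ref{gainlem}, $\K v'\ge c\sigma^n\ell^{-2s}$ on $G\cap B_{r-7\ell}$.

We now set
$$
\rho:=A\,\sigma^{-n/(2s)}\ell,\qquad D:=A'\rho\,(\rho/t)^{n/(2s)},
$$
with $A,A'\ge4$. We fix $A$ universal and so large that $\rho\ge\rho_0$ and $\K v'\ge C_0\rho^{-2s}$ on $G\cap B_{r-7\ell}$. Provided that $B_{2D}(x')\subset B_{r-7\ell}$, formulas~\eqref{vlarge} and~\eqref{key2} give
$$
ct^n\le\int\eta_{x'}v\le C_0\rho^n(\rho/D)^{2s}=C_0(A')^{-2s}t^n.
$$
This is a contradiction for a large universal $A'$. Finally, $D\le C\sigma^{-q}\ell$ with $q:=\frac n{2s}\big(2+\frac n{2s}\big)$. So the required inclusion holds if $C_1$ is large.
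\end{proof}

\begin{proposition}\label{lipprop}
For every $\delta\in(0,1)$ there are $\varepsilon\in(0,1)$ and $L\ge1$, depending only on $\delta$ and on universal quantities, such that the following holds. If $u$ is a minimizer in $B_R$ and
\begin{equation}\label{flat}
B_R\cap\{\pm\,\omega\cdot x>\varepsilon R\}\subset P^\pm,
\end{equation}
then $u$ is $(\delta,L)$-monotone in $B_{R/2}$.
\end{proposition}

\begin{proof}
By~\eqref{flat}, $u$ is $(\delta/2,\ell_0)$-monotone in $B_R$, with $\ell_0:=6\varepsilon R/\delta$. Put
$$
\ell_j:=2^{-j}\ell_0,\qquad\sigma_j:=\max\big\{(\ell_j/R)^{1/(2q)},\,C_1/\ell_j\big\}.
$$
Summing over the indices $j\ge0$ with $\ell_j>L$, we have
$$
\sum_j\sigma_j\le C\Big(\frac\varepsilon\delta\Big)^{\frac1{2q}}+\frac{2C_1}L\le\frac\delta{50},\qquad\sum_jC_1\sigma_j^{-q}\ell_j\le C_1\sum_j\sqrt{\ell_jR}\le CR\sqrt{\frac\varepsilon\delta}\le\frac R2,
$$
if $\varepsilon$ is small and $L$ is large. We apply Lemma~\ref{steplem} with $(\sigma_j,\ell_j)$, for each of these indices in turn.
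\end{proof}

\begin{proof}[Proof of Theorem~\ref{flatthm}]
The implication $(iv)\Rightarrow(i)$ is obvious.

\smallskip
$(ii)\Rightarrow(iii)$. For every $\varepsilon\in(0,1)$, condition~\eqref{flat} holds with $R=R_j$ and $j$ large. Indeed, at a point violating it, Lemma~\ref{cleanlem} would give a ball of radius $c_0\varepsilon R_j$ in the wrong phase, against the $L^1_{\rm loc}$ convergence. By Proposition~\ref{lipprop}, $u$ is then $(\delta,L(\delta))$-monotone in the whole of $\R^n$, for every $\delta\in(0,1)$.

Let $k\in\Z^n$ with $\omega\cdot k>0$, and let $u':=u_k$. We use Lemma~\ref{gainlem} with $\delta=\sigma=\omega\cdot k/(2|k|)$ and $\ell=\max\{L(\delta),|k|\}$. It shows that $\K v'$ is bounded below on $G$ by a positive constant. So~\eqref{key2} applies with $D=\infty$ and $\rho$ large. It gives $v=0$, that is, $u_k\ge u$.

\smallskip
$(iii)\Rightarrow(iv)$. This is the classical use of the Birkhoff property, see~\cite{M86,CdlL01}. Take $x_0\in\Gamma$ and $r_1:=\max\{r_0,\sqrt n/c_0\}$. By Lemma~\ref{cleanlem}, each set $P^\pm\cap B_{r_1}(x_0)$ contains a closed unit cube $Q^\pm$ with sides parallel to the axes. A point $x$ with $\omega\cdot(x-x_0)>r_1$ can be written as $y+k$, with $y\in Q^+$, $k\in\Z^n$ and $\omega\cdot k>0$. Hence $u(x)\ge u(y)>\theta$. Similarly, $u(x)<-\theta$ if $\omega\cdot(x-x_0)<-r_1$. Thus $(iv)$ holds with $M_0:=2r_1$.

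\smallskip
$(i)\Rightarrow(ii)$. One of the phases, say $P^+$, contains a half-space. Let $E$ and $\bar K$ be given by Lemma~\ref{blowlem}. Then $E\supset H_0$ for some $\omega$, where $H_t:=\{\omega\cdot x>-t\}$. Suppose by contradiction that $|E\setminus H_0|>0$.

For small $t>0$ we apply~\eqref{cut}, with kernel $\bar K$, to the minimizers $H_t$ and $E$. Here $v=2\chi_{H_t\setminus E}$ is supported in the slab $H_t\setminus H_0$, and $v'=2\chi_{E\setminus H_t}$. There is $c_E>0$, independent of small $t$, such that $\K v'\ge c_E$ in $B_2$. Moreover, since $s<1/2$,
$$
\int_{H_t\setminus H_0}|x-y|^{1-n-2s}\,dy\le Ct^{1-2s}\qquad\mbox{for } x\in H_t\setminus H_0.
$$
Hence
$$
\int_{B_r}v\le\frac{Ct^{1-2s}}{c_Eh}\int_{B_{r+h}}v\qquad\mbox{whenever } r+h\le2.
$$
Fix an integer $N>n/(1-2s)$ and iterate $N$ times with $h=1/N$. We get $\int_{B_1}v=o(t^n)$ as $t\to0$. But $B_t\subset H_t$, so~\eqref{denslim} gives $\int_{B_1}v\ge ct^n$. This contradiction shows that $E=H_0$ up to a null set, which is $(ii)$.
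\end{proof}

\section{Interface estimates. Proof of Theorem~\ref{intthm}}\label{intsec}

We compare the size of the interface at two consecutive dyadic scales. The difference is due to cancellations between $(u-u_k)_+$ and $(u_k-u)_+$, which Proposition~\ref{keyprop} controls.

By a covering argument, we may suppose that $R$ is large and that $u$ is a minimizer in $B_{8R}$. Let $\ell\ge1$ be a power of two with $\ell\le c_1R$, where $c_1$ is small and universal. Let $N(\ell,r)$ be the number of closed cubes of the grid $\ell\Z^n$ that meet $\Gamma\cap B_r$. Set $U:=\max\{-\theta,\min\{u,\theta\}\}$ and
$$
A(\ell,r):=\frac1\ell\sum_{i=1}^n\int_{B_r}|U(x+\ell e_i)-U(x)|\,dx.
$$

\smallskip
\emph{Step 1: $A$ measures the interface.} We claim that, for $r\le4R$,
\begin{equation}\label{AN}
A(\ell,r)\le C\ell^{n-1}N(\ell,r+\ell),\qquad \ell^{n-1}N(\ell,r)\le CA(\ell,r+C\ell).
\end{equation}
The first inequality holds because the integrand vanishes unless $[x,x+\ell e_i]$ meets $\Gamma$.

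For the second, let $Q$ be a grid cube meeting $\Gamma\cap B_r$. By Lemma~\ref{cleanlem}, within distance $C\ell$ of $Q$ there are grid cubes $Q^\pm\subset P^\pm$ with $\dist(Q^+,Q^-)\ge\ell$. Join them by a chain of adjacent grid cubes. By the triangle inequality, the $C\ell$-neighborhood of $Q$ contributes at least $2\theta\ell^{n-1}$ to $A$. These neighborhoods have bounded overlap, and~\eqref{AN} follows.

\smallskip
\emph{Step 2: passing from $\ell$ to $2\ell$.} Put
$$
\beta:=\frac s{n+2s},\qquad\rho:=\ell\Big(\frac R\ell\Big)^\beta,\qquad D=D_\ell:=\sqrt{\ell R},\qquad\varepsilon_\ell:=\sqrt{\ell^{2s}\mu(\rho)}.
$$
Then $\rho^n(\rho/D)^{2s}=\ell^n$. If $c_1$ is small, we also have $\rho\ge\rho_0$ and $D\ge4\rho$, and $D/\ell$ is as large as needed. We claim that, for $r\le3R$,
\begin{equation}\label{rec}
A(\ell,r)\le(1+C\varepsilon_\ell)\,A(2\ell,r+3D_\ell).
\end{equation}

Fix $i$, and let $k:=\ell e_i$, $u':=u_k$ and $f:=U_k-U$. Note that $f_-\le v$ and $f_+\le v'$. Since $f+f_k=U_{2k}-U$, we have
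$$
|f|+|f_k|=|U_{2k}-U|+2m,\qquad m:=\min\{f_+,(f_k)_-\}+\min\{f_-,(f_k)_+\}.
$$
Integrating over $B_{r+\ell}$ gives
\begin{equation}\label{tele}
\frac1\ell\int_{B_r}|f|\le\frac1{2\ell}\int_{B_{r+\ell}}|U_{2k}-U|+\frac1\ell\int_{B_{r+\ell}}m.
\end{equation}

Let $N:=N(\ell,r+2D)$. The function $m\chi_{B_{r+\ell}}$ is supported in at most $CN$ grid cubes $Q$, contained in $B_{r+C\ell}$. For each of them, with $Q^*:=Q\cup(Q+k)$,
$$
\Big(\int_Qm\Big)^2\le4\int_{Q^*}v\int_{Q^*}v'\le C\ell^{n+2s}\int_{Q^*}v\,\K v'.
$$
Let $S$ be the union of the sets $Q^*$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\Big(\int_{B_{r+\ell}}m\Big)^2\le CN\ell^{n+2s}\int_Sv\,\K v'.
\end{equation}

Take a maximal $\rho$-separated subset $\{z_j\}$ of $S$. It has at most $CN$ points, the balls $B_\rho(z_j)$ cover $S$, and $\sum_j\eta_{z_j}\le C$. We apply~\eqref{key} at each $z_j$ and sum. Since the points of $G$ are within distance $\ell$ of $\Gamma$,
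$$
\int_Sv\,\K v'\le C\mu(\rho)\big(|G\cap B_{r+D+C\ell}|+N\ell^n\big)\le C\mu(\rho)N\ell^n.
$$
Inserting this in~\eqref{CS} and using~\eqref{AN} at scale $2\ell$, we find
$$
\frac1\ell\int_{B_{r+\ell}}m\le C\varepsilon_\ell\,\ell^{n-1}N\le C\varepsilon_\ell\,\ell^{n-1}N(2\ell,r+2D)\le C\varepsilon_\ell\,A(2\ell,r+3D).
$$
Summing~\eqref{tele} over $i$ proves~\eqref{rec}.

\smallskip
\emph{Step 3: conclusion.} For $c_1$ small, the sum of $3D_\ell$ over all dyadic $\ell\le c_1R$ is at most $R$. Also, $N(1,R)\le CA(1,2R)$ by~\eqref{AN}.

If $s<1/2$, then $\varepsilon_\ell=(\ell/R)^{s\beta}$ has a bounded sum. We iterate~\eqref{rec} up to the first dyadic $\ell>c_1R$ and get
$$
N(1,R)\le CA(\ell,3R)\le CR^n/\ell\le CR^{n-1}.
$$

If $s=1/2$, then $\varepsilon_\ell^2\le(\ell/R)^\beta\log R$. The sum of the $\varepsilon_\ell$ over dyadic $\ell\le\sqrt R$ is therefore bounded. By~\eqref{rec} and~\eqref{AN},
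$$
N(1,R)\le C\ell^{n-1}N(\ell,3R+\ell)\qquad\mbox{for \emph{every} dyadic }\ell\le\sqrt R.
$$
Each pair of cubes $Q^\pm$ from Step~1 has interaction at least $c\ell^{n-1}$. Hence
$$
N(1,R)\le C\iint_{\{x,y\in B_{4R},\ \ell\le|x-y|\le C\ell\}}|u(x)-u(y)|^2K(x,y)\,dx\,dy.
$$
As $\ell$ ranges over the powers of two, these regions have bounded overlap. Summing over $\ell\le\sqrt R$ and using Lemma~\ref{cleanlem}$(a)$, we conclude that
$$
N(1,R)\log R\le C\,\E(u;B_{4R})\le CR^{n-1}\log R.
$$
The proof of Theorem~\ref{intthm} is complete.\qed

\section{Minimizers in the plane. Proof of Theorem~\ref{planethm}}\label{planesec}

Let $n=2$ and $s<1/2$, and let $u$ be a nonconstant class~A minimizer. For $k\in\Z^2$ we write
$$
w=w^k:=u_k-u,\qquad I(k):=\int w_+\,\K w_-.
$$
Thus $I(k)=0$ if and only if $u$ and $u_k$ are ordered. Constants $C_k$ may depend on $k$.

By Theorem~\ref{intthm}, the set $G$ of the pair $(u,u_k)$ satisfies $|G\cap B_t(z)|\le C_kt$ for all $z$ and all $t\ge1$. We apply~\eqref{key} with $D=\infty$ to the pairs $(u,u_k)$ and $(u_k,u)$, and sum over dyadic annuli. This gives
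\begin{equation}\label{L1}
\int_{B_{2\rho}(z)}|w|\le C\int_G\eta_z|w|\le C_k\rho\qquad\mbox{for } z\in\R^2,\ \rho\ge\rho_0.
\end{equation}
Consequently, for every $x$,
$$
\int|x-y|\,|w(y)|K(x,y)\,dy\le C+C_k\sum_{j\ge0}2^{-j(1+2s)}2^j\le C_k.
$$
It follows that, for $R\ge\rho_0$,
\begin{equation}\label{cost}
\int_{B_{2R}}|w(x)|\int\min\Big\{1,\frac{|x-y|}R\Big\}|w(y)|K(x,y)\,dy\,dx\le\frac{C_k}R\int_{B_{2R}}|w|\le C_k.
\end{equation}

The next lemma says that $I(k)$ grows at most linearly, whereas a true crossing at scale $|k|$ would give $|k|^{2-2s}$. We move the minimizer by one lattice step at a time, on widely separated circles. The subadditivity that we use is analogous to that of the Peierls barrier in Aubry-Mather theory.

\begin{lemma}\label{sublem}
$I(k)\le C|k|$ for every $k\in\Z^2$.
\end{lemma}

\begin{proof}
If $g$ and $h$ have locally finite energy and agree outside a ball $\Omega$, let $\Delta(g,h):=\E(g;\Omega)-\E(h;\Omega)$. This does not depend on $\Omega$. We claim that there is a universal $C_2$ such that, for every $k=(k_1,k_2)$ and every ball $B$, some admissible $g$ satisfies
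\begin{equation}\label{claim}
g=u_k\mbox{ in } B,\qquad g=u\mbox{ outside a bounded set},\qquad\Delta(g,u)\le C_2(|k_1|+|k_2|).
\end{equation}
For $k=0$ take $g=u$. Assuming the claim for $k$, we prove it for $k+e$, where $e\in\{\pm e_1,\pm e_2\}$ and $k+e$ is one step farther from the origin.

Let $h$ equal $u_e$ in $B_r$ and $u$ outside. Let $h'$ equal $u$ in $B_r$ and $u_e$ outside. Expanding the squares,
$$
\Delta(h,u)+\Delta(h',u_e)=2\iint_{B_r\times(\R^2\setminus B_r)}w^e(x)w^e(y)K(x,y)\,dx\,dy.
$$
The second term on the left is nonnegative, by the minimality of $u_e$. By~\eqref{cost}, the average of the right-hand side over $r\in(R,2R)$ is bounded by a universal constant. So $\Delta(h,u)\le C$ along a sequence of radii $r\to\infty$.

Let $g=u+\phi$ satisfy~\eqref{claim} for $k$ and the ball $B+e$. For large $r$ in this sequence, the function $\tilde g:=h+\phi_e$ equals $g_e$ in $B_r$ and $u$ outside. Thus it is admissible, and it equals $u_{k+e}$ in $B$. By~\eqref{expand} and periodicity,
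$$
\Delta(\tilde g,u)=\Delta(h,u)+\Delta(\tilde g,h)=\Delta(h,u)+\Delta(g,u)+2\B(h-u_e,\phi_e).
$$
The last term tends to zero as $r\to\infty$, because $h-u_e$ is bounded and vanishes in $B_r$, while $\phi_e$ has a fixed compact support. This proves~\eqref{claim}.

Now let $g=u+\phi$ be as in~\eqref{claim}. By minimality, \eqref{expand} and~\eqref{disjoint},
$$
0\le\Delta(u+\phi_+,u)+\Delta(u-\phi_-,u)=\Delta(g,u)-2\int\phi_+\,\K\phi_-.
$$
Since $\phi=w^k$ in $B$, the lemma follows by letting $B$ invade the plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planethm}]
\emph{Step 1: $u$ is planelike.} Let $\bar u=\lim_j u(R_j\cdot)$ be given by Lemma~\ref{blowlem}. For $h\in\R^2$, choose $k^j\in\Z^2$ with $k^j/R_j\to h$. By Lemma~\ref{sublem} and~\eqref{K1}, for every $r>0$,
$$
\int_{B_r}\big(w^{k^j}(R_jx)\big)_+dx\,\int_{B_r}\big(w^{k^j}(R_jx)\big)_-dx\le Cr^{2+2s}R_j^{2s-2}\,|k^j|\longrightarrow0.
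$$
Thus $\bar u(\cdot+h)-\bar u$ does not change sign, for each $h\in\R^2$.

The same is true of any mollification of $\bar u$, none of whose directional derivatives can therefore change sign. So all its gradients lie on a single ray, and it is a monotone function of one Euclidean variable. This property passes to the limit $\bar u$. By~\eqref{denslim}, $\bar u=\sgn(\omega\cdot x)$ for some $\omega$.

By Theorem~\ref{flatthm}, $u$ is planelike with universal width, and $u$ is ordered with $u_k$ whenever $\omega\cdot k\ne0$.

\smallskip
\emph{Step 2: translations parallel to the interface.} Let $k\in\Z^2\setminus\{0\}$ with $\omega\cdot k=0$. The set $G$ is contained in a strip $\Sigma$ parallel to $k$, of width $M_0$. Given an integer $m\ge1$, divide $\Sigma$ into consecutive rectangles $\Sigma_j$, $j\in\Z$, of length $m|k|$. Then
$$
\Big|\int_{\Sigma_j}w\Big|=\Big|\int_{\Sigma_j+k}u-\int_{\Sigma_j}u\Big|\le2M_0|k|.
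$$
On the other hand, $\sum_j\int_{\Sigma_j}w_+\int_{\Sigma_j}w_-$ is finite, because $I(k)<\infty$. So the smaller of the two factors tends to zero as $|j|\to\infty$, and
$$
\limsup_{|j|\to\infty}\int_{\Sigma_j}|w|\le2M_0|k|.
$$
For the weight $\eta_0$ with $\rho=R$, we have $\sum_j\sup_{\Sigma_j}\eta_0\le C(1+R/m)$. The first inequality in~\eqref{L1} then gives
$$
\limsup_{R\to\infty}\frac1R\int_{B_{2R}}|w|\le\frac{C_k}m.
$$
As $m$ is arbitrary, this limit is zero. By~\eqref{cut} and~\eqref{cost}, we conclude that $I(k)=0$. Hence $u$ has no self-intersections.
\end{proof}

\section{Averaging kernels and spin systems. Proofs of Theorem~\ref{bernthm} and Corollary~\ref{isingcor}}\label{lastsec}

\begin{proof}[Proof of Theorem~\ref{bernthm}]
Since $K$ is averaging, the set $E$ of Lemma~\ref{blowlem} is a class~A minimizer of the standard fractional perimeter. By the monotonicity formula of~\cite{CRS10}, a sequence of blow-downs of $E$ converges in $L^1_{\rm loc}$ to a minimizing cone; see also~\cite{FV17}. This cone is nontrivial by~\eqref{denslim}, so it is a half-space. By a diagonal argument, it is also a blow-down of $u$. Thus condition $(ii)$ of Theorem~\ref{flatthm} holds.
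\end{proof}

\begin{proof}[Proof of Corollary~\ref{isingcor}]
Let $s:=(\alpha-2)/2$ and $Q_i:=i+[0,1)^2$. Write $\LL(A,A'):=\iint_{A\times A'}|x-y|^{-\alpha}$. We define a kernel by
$$
a:=\frac{J(i-j)}{\LL(Q_i,Q_j)}\ \mbox{ on } Q_i\times Q_j\ \mbox{ for } i\ne j,\qquad a:=a_0\ \mbox{ on } Q_i\times Q_i,
$$
where $a_0$ is a large constant. It satisfies~\eqref{K1} and~\eqref{K2}, with new constants.

We claim that, for a ground state $\sigma$, the set $E:=\bigcup_{\sigma_i=1}Q_i$ is a class~A minimizer of $\Per_K$. Let $F$ be a competitor and let $Q=Q_i$. Let $S$ be the smaller of $Q\cap F$ and $Q\setminus F$. Reversing the phase on $S$ changes the perimeter by at most
$$
-a_0\LL(S,Q\setminus S)+C\LL(S,\R^2\setminus Q),
$$
with $C$ independent of $a_0$. For $s<1/2$, the fractional Hardy inequality states that $\int_Qf^2\dist(\cdot,\partial Q)^{-2s}\le C\|f\|^2_{H^s(Q)}$ for all $f\in H^s(Q)$, see~\cite[Section~1.4.4]{G85}. Taking $f=\chi_S$ and recalling that $|Q\setminus S|\ge1/2$, we get
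$$
\LL(S,\R^2\setminus Q)\le C\big(|S|+\LL(S,Q\setminus S)\big)\le C\LL(S,Q\setminus S).
$$
So, for $a_0$ large, the change is nonpositive. After finitely many such operations $F$ becomes a union of squares. On these sets $\Per_K$ is a multiple of the Hamiltonian, and the claim follows.

If $\sigma$ is nonconstant, Theorems~\ref{planethm} and~\ref{flatthm} provide $\omega$ such that $\sigma_i\ge\sigma_j$ whenever $\omega\cdot i>\omega\cdot j$. They also show that $\sigma$ is monotone along each lattice line orthogonal to $\omega$. Hence $\sigma$ has the stated form, with $b:=\sup\{\omega\cdot i:\sigma_i=-1\}$.

Conversely, let $\sigma$ have that form. There is an odd function $\xi:\Z^2\setminus\{0\}\to\{-1,1\}$ such that $|\sigma_i-\sigma_j|=\xi(i-j)(\sigma_i-\sigma_j)$ for all $i\neq j$. Namely, take $\xi(z):=\sgn(\omega\cdot z)$ if $\omega\cdot z\ne0$, and use the direction of monotonicity along the line otherwise. Note that $1-\sigma_i\sigma_j=|\sigma_i-\sigma_j|$. As in~\eqref{calib}, a finite modification $\sigma+\phi$ changes the Hamiltonian by at least
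$$
\sum_{i\ne j}J(i-j)\,\xi(i-j)\,(\phi_i-\phi_j)=0.
$$
Therefore $\sigma$ is a ground state.
\end{proof}

\begin{thebibliography}{DNVV26}

\bibitem[AF25]{AF25}
F. Abedin, W. M. Feldman, \emph{Regularity of two-phase free boundary minimizers in periodic media}, arXiv:2505.16757, 2025.

\bibitem[B88]{B88}
V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported, 1:1--56, 1988.

\bibitem[B89]{B89}
V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 6:95--138, 1989.

\bibitem[C20]{C20}
X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl., 199:1979--1995, 2020.

\bibitem[CCS21]{CCS21}
X. Cabr\'e, E. Cinti, J. Serra, \emph{Stable solutions to the fractional Allen-Cahn equation in the nonlocal perimeter regime}, arXiv:2111.06285, 2021.

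\bibitem[C89]{C89}
L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. II. Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math., 42:55--78, 1989.

\bibitem[CdlL01]{CdlL01}
L. Caffarelli, R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math., 54:1403--1441, 2001.

\bibitem[CRS10]{CRS10}
L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math., 63:1111--1144, 2010.

\bibitem[CV13]{CV13}
L. Caffarelli, E. Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math., 248:843--871, 2013.

\bibitem[CSV19]{CSV19}
E. Cinti, J. Serra, E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom., 112:447--504, 2019.

\bibitem[CDV17]{CDV17}
M. Cozzi, S. Dipierro, E. Valdinoci, \emph{Planelike interfaces in long-range Ising models and connections with nonlocal minimal surfaces}, J. Stat. Phys., 167:1401--1451, 2017.

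\bibitem[CFL21]{CFL21}
M. Cozzi, A. Farina, L. Lombardini, \emph{Bernstein-Moser-type results for nonlocal minimal graphs}, Comm. Anal. Geom., 29:761--777, 2021.

\bibitem[CV17]{CV17}
M. Cozzi, E. Valdinoci, \emph{Plane-like minimizers for a non-local Ginzburg-Landau-type energy in a periodic medium}, J. \'Ec. polytech. Math., 4:337--388, 2017.

\bibitem[CV18]{CV18}
M. Cozzi, E. Valdinoci, \emph{Planelike minimizers of nonlocal Ginzburg-Landau energies and fractional perimeters in periodic media}, Nonlinearity, 31:3013--3056, 2018. Statements are numbered as in arXiv:1802.01564.

\bibitem[dPW26]{dPW26}
M. del Pino, J. Wei, \emph{Minimality of the Simons cone and entire minimal graphs for the fractional perimeter}, arXiv:2612.00928, 2026.

\bibitem[DNVV26]{DNVV26}
S. Dipierro, M. Novaga, E. Valdinoci, R. Villa, \emph{Non-local planelike minimizers and $\Gamma$-convergence of periodic energies to a local anisotropic perimeter}, arXiv:2601.08677, 2026.

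\bibitem[DSaV26]{DSaV26}
S. Dipierro, R. Sabbatini, E. Valdinoci, \emph{Geometry of ground states in the long-range Ising model}, arXiv:2611.30604, 2026.

\bibitem[DSV20]{DSV20}
S. Dipierro, J. Serra, E. Valdinoci, \emph{Improvement of flatness for nonlocal phase transitions}, Amer. J. Math., 142:1083--1160, 2020.

\bibitem[F22]{F22}
W. M. Feldman, \emph{Large scale regularity of almost minimizers of the one-phase problem in periodic media}, arXiv:2207.12289, 2022.

\bibitem[FV17]{FV17}
A. Figalli, E. Valdinoci, \emph{Regularity and Bernstein-type results for nonlocal minimal surfaces}, J. Reine Angew. Math., 729:263--273, 2017.

\bibitem[G85]{G85}
P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem[H32]{H32}
G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math., 33:719--739, 1932.

\bibitem[MSW19]{MSW19}
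V. Millot, Y. Sire, K. Wang, \emph{Asymptotics for the fractional Allen-Cahn equation and stationary nonlocal minimal surfaces}, Arch. Ration. Mech. Anal., 231:1129--1216, 2019.

\bibitem[M24]{M24}
H. M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc., 26:25--60, 1924.

\bibitem[M86]{M86}
J. Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 3:229--272, 1986.

\bibitem[MS92]{MS92}
J. Moser, M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat., 23:1--20, 1992.

\bibitem[P20]{P20}
V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl., 199:1685--1696, 2020.

\bibitem[S09]{S09}
O. Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math., 169:41--78, 2009.

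\bibitem[SV12]{SV12}
O. Savin, E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 29:479--500, 2012.

\bibitem[SV13]{SV13}
O. Savin, E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations, 48:33--39, 2013.

\bibitem[T26]{T26}
R. Tsiamis, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero}, arXiv:2608.21340, 2026.

\bibitem[WWW25]{WWW25}
K. Wang, J. Wei, K. Wu, \emph{Quantitative stratification for the fractional Allen-Cahn equation and stationary nonlocal minimal surface}, arXiv:2503.16829, 2025.

\end{thebibliography}

\end{document}
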